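# Two Exits versus Three: Approximating the Values of Recursive Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many exits a recursive simple stochastic game can have before its termination value stops being computable. With two exits the value can be approximated to any precision. With three, no algorithm distinguishes value 1 from value at most ε. Both results rest on a compositional semantics that summarizes a component by its exit probabilities. We also show that approximation is EXPTIME-hard for two exits, and impossible for recursive Markov decision processes with five.

## 1 Introduction

*Recursive stochastic games* model programs that combine procedure calls, coin tosses and adversarial choice. Their one-player case is that of recursive Markov decision processes (MDPs). The basic quantity is the *termination value*: the optimal probability that the main procedure returns through a given exit. The basic parameter is the number of *exits*, that is, the number of answers a procedure can give its caller.

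Etessami and Yannakakis [9] settled the two extremes. With one exit, the values solve a finite system of min-max polynomial equations and can be compared with a rational in PSPACE. With many exits, it is undecidable whether the value is 1 or below ε, even for MDPs. That reduction starts from probabilistic automata and spends an exit on each automaton state. To our knowledge, the number of exits at which approximation becomes impossible has remained unknown.

In this work we show that, for games, this number is three.

| exits | games | MDPs |
|---|---|---|
| 1 | approximable [9] | approximable in polynomial time [7] |
| 2 | **approximable** (Thm. 3.9), **EXPTIME-hard** (Prop. 5.1) | **approximable** (Thm. 3.9) |
| 3, 4 | **not approximable** (Thm. 4.6) | open |
| ≥ 5 | **not approximable** | **not approximable** (Prop. 5.2) |

One ingredient is a *comparison principle*, which shows that piecewise linear inductive upper bounds converge to the value when there are two exits (§3). The other is an *arithmetic of small probabilities*, which three exits make possible (§4).

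**Compositional Description of Recursive Games.** Our starting point is the idea of Watanabe, Eberhart, Asada and Hasuo [16]. They describe an open MDP by the set of its entrance-to-exit behaviours under all schedulers, and compute the description of a composite from those of its parts. We apply this to procedures. A behaviour is a row of exit probabilities, two players combine behaviours by max and min, and a call becomes a composition of functions. Recursion turns the decomposition equalities into a least fixed-point equation.

**Finite Summaries: the Challenge of Upper Bounds.** In [16], finitely many behaviours describe a component. Under recursion, infinitely many may be needed. Unrolling the recursion gives lower bounds, so the difficulty lies in upper bounds. We need finite over-approximations that are closed under composition. Rounding errors are not harmless here: they can accumulate along a loop that takes unboundedly long, or along an ever-growing stack.

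**Related Work.** Reachability with one exit is a special case of termination with two (Remark 4.8). Its almost-sure version is solved in [2,3], while [6,8] point out that the optimal probability is much less understood than for the related branching models. Finite-state games now admit polynomial-time algorithms through $\ell_\infty$-contractions [10]; Prop. 5.1 rules this out for two exits. Pareto curves approximate non-recursive diagrams in [17], and inductive certificates bound pushdown Markov chains, which have no players, in [18].

Several of our devices have precedents. Lowering a bound on a closed set of states resembles deflation in finite games [13]. Examining the points where a solution meets a strict supersolution is the method of viscosity solutions [5]. Amplifying small probabilities by restarts goes back to Freivalds [11] and Condon and Lipton [4]; see also [1]. Prop. 5.2 uses a variant of Freivalds's equality test, and the prime-power encoding of counters is Minsky's [14].

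**Notations.** We write $[k]=\{1,\dots,k\}$, $x^+=\max(x,0)$, $\|y\|=\max_i|y_i|$ and $\mathbf 1=(1,\dots,1)$. Order, powers and positive parts of vectors are taken coordinatewise. Functions and families of functions are ordered pointwise.

## 2 Recursive Games and Their Compositional Semantics

### 2.1 Outline

We first turn a game into an equation $f=\Phi(f)$ between families of functions. Sections 3 and 4 use only this equation and are independent of each other. Some auxiliary proofs are in the appendices.

### 2.2 Recursive Games

**Definition 2.1 ($k$-exit recursive game).** A game has a finite set $\Gamma$ of *symbols*. Each symbol has one rule, whose right-hand side is one of
$$e_i\ (i\in[k]),\quad \mathsf{dead},\quad \max(Y_1,\dots,Y_d),\quad \min(Y_1,\dots,Y_d),\quad \sum_j p_jY_j,\quad Y;(Z_1,\dots,Z_k).$$
Here the $Y$'s and $Z$'s are symbols, and the $p_j$ are positive rationals with sum 1. A game without min rules is an *MDP*.

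A configuration is a symbol together with a stack of $k$-tuples of symbols.

- At max, min and random rules, the next symbol is chosen by Max, Min and chance respectively.
- The *call* $Y;(Z_1,\dots,Z_k)$ pushes the tuple and moves to $Y$.
- The *exit* $e_i$ pops the top tuple and moves to its $i$-th entry. If the stack is empty, the play *terminates at exit $i$*.
- The rule $\mathsf{dead}$ loops forever.

For $y\in\mathbb R_{\ge0}^k$, let termination at exit $i$ pay $y_i$ to Max, and let all other plays pay 0. We write $f_X(y)$ for the value from $X$ with empty stack. The *termination value* of $X$ is $f_X(0,\dots,0,1)$.

**Remark 2.2.** These are the recursive simple stochastic games of [9] with at most $k$ exits per component. Symbols correspond to vertices, and call rules to boxes. We allow nested terms in rules, which abbreviate fresh symbols.

### 2.3 Decomposition Equalities

**Definition 2.3 (behaviour, summary).** A *behaviour* is a linear form $y\mapsto\sum_ip_iy_i$ with $p_i\ge0$ and $\sum_ip_i\le1$. A *summary* is a monotone function $u:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$ such that
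$$u(ty)=t\,u(y),\qquad u(y+t\mathbf 1)\le u(y)+t\qquad(t\ge0).$$
The set of summaries is denoted by $\mathcal F$.

Summaries are 1-Lipschitz and satisfy $u(y)\le\|y\|$. They are closed under max, min, convex combinations, composition and pointwise limits.

For a family $g=(g_X)_{X\in\Gamma}$, define $\Phi(g)_X(y)$ according to the rule of $X$, in the order of Def. 2.1, as
$$y_i,\quad 0,\quad \max_j g_{Y_j}(y),\quad \min_j g_{Y_j}(y),\quad \sum_jp_jg_{Y_j}(y),\quad g_Y\big(g_{Z_1}(y),\dots,g_{Z_k}(y)\big).$$

**Proposition 2.4 (compositionality).** Each $\Phi^n(0)_X$ is a finite max-min combination of behaviours. These iterates increase to $f$, and $f=\Phi(f)\in\mathcal F^\Gamma$. Every family $g\in\mathcal F^\Gamma$ with $\Phi(g)\le g$ satisfies $f\le g$.

The proof is standard; see Appendix A.

## 3 Finite Certificates for Two Exits

In this section $k=2$. A *sector* is a closed convex cone in the quadrant, possibly a ray. A summary is *piecewise linear* if finitely many sectors on which it is linear cover the quadrant. A *certificate* is a family $g$ of piecewise linear summaries with $\Phi(g)\le g$. We show that $f$ is the infimum of the certificates.

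A *side* is a pair $\xi=(X,j)$ with $j\in[2]$. For $u\in\mathcal F^\Gamma$ and $\rho\in[0,1]$, let $u_\xi(\rho)$ be the value of $u_X$ at the point with $y_j=1$ and $y_{3-j}=\rho$. The function $u_\xi$ is monotone and 1-Lipschitz, and it has three further properties.

- **(F1)** $u_\xi(\rho)/\rho$ is nonincreasing, and $u_\xi((1-\sigma)\rho+\sigma)\le(1-\sigma)u_\xi(\rho)+\sigma$ for $\sigma\in[0,1]$.
- **(F2)** If $u_\xi(\rho')-u_\xi(\rho)=\rho'-\rho>0$, then $u_\xi$ is the identity on $[\rho,\rho']$.
- **(F3)** If $u_\xi(\rho)=1$ for some $\rho<1$, then $u_\xi\equiv1$.

Property (F1) follows from Def. 2.3. In (F2), its two halves give $u_\xi(\rho)\ge\rho$ and $u_\xi(\rho)\le\rho$ respectively. Its second half also gives (F3).

### 3.1 A Strict Upper Bound

Fix $\delta\in(0,1)$ and put $\kappa=1+\delta$. Define
$$V^t_X(y)=\Big(t+f_X\big((y^\kappa-t\mathbf 1)^+\big)\Big)^{1/\kappa},\qquad v_X(y)=V_X^{t(y)}(y),\quad\text{where }t(y)=\delta\|y\|^\kappa .$$

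**Lemma 3.1 (properties of $v$).**

1. $v\in\mathcal F^\Gamma$, and $v_X(y)>0$ for $y\ne0$.
2. $\Phi(v)\le v$. At a random rule the inequality is strict, unless all successors have the same $v$-value at $y$.
3. $v_X(\mathbf 1)=1$ if and only if $f_X(\mathbf 1)=1$.
4. $v\to f$ pointwise as $\delta\to0$.

*Proof.* (1) The transformation $f_X\mapsto v_X$ commutes with max, min and limits. By Prop. 2.4 it suffices to consider a behaviour $(p_1,p_2)$. Put $\mu=\delta^{1/\kappa}\|y\|$. The behaviour is transformed into the $\kappa$-power mean of $\max(y_1,\mu)$, $\max(y_2,\mu)$ and $\mu$, with weights $p_1$, $p_2$ and $1-p_1-p_2$. This is a summary by Minkowski's inequality, and it is at least $\mu$.

(2) For fixed $t$, the family $V^t$ satisfies the max, min and call equations exactly. It satisfies the required inequality at exits and at $\mathsf{dead}$. At random rules, use the strict concavity of $x\mapsto(t+x)^{1/\kappa}$. It remains to handle the dependence of $t$ on $y$ at calls. The function $V^t_Y$ is nondecreasing in $t$, since $f_Y\in\mathcal F$. With $m=(v_{Z_1}(y),v_{Z_2}(y))$ we have $\|m\|\le\|y\|$, so $v_Y(m)\le V_Y^{t(y)}(m)=v_X(y)$.

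(3) We have $v_X(\mathbf 1)^\kappa=\delta+(1-\delta)f_X(\mathbf 1)$.

(4) This follows from the continuity of $f_X$. ∎

In particular $f\le v$. Our goal is a certificate below $v$.

### 3.2 Admissible Families and Lowering

**Definition 3.2 (admissible family, claim).** A family $g$ of piecewise linear summaries is *admissible* if $\min(\Phi(g),v)\le g$.

A *claim* on a symbol $X$ is a sector $C$ with a linear function $\ell\ge0$ on $C$. Its *extension* is
$$\hat\ell(y)=\inf\{\ell(y')+t\mid y'\in C,\ t\ge0,\ y\le y'+t\mathbf 1\}.$$
To *impose* finitely many claims on $g$ is to replace each $g_X$ by its minimum with the extensions of the claims on $X$.

The extension is a summary, and it is piecewise linear because it is the value of a linear program. It is the largest summary that is at most $\ell$ on $C$.

**Lemma 3.3 (lowering).** Let $g'$ result from imposing finitely many claims on an admissible $g$. Suppose that $\Phi(g')_X\le\ell$ on $C$ for every imposed claim $(C,\ell)$ on $X$. Then $g'$ is admissible.

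*Proof.* Since $\Phi(g')_X$ is a summary, it is at most each extension $\hat\ell$ of a claim on $X$. Moreover $\min(\Phi(g'),v)\le\min(\Phi(g),v)\le g$. ∎

Let $h$ be the pointwise infimum of all admissible families.

**Lemma 3.4 (properties of $h$).** Admissible families are closed under finite minima, and they approximate $h$ uniformly on $[0,1]^2$. Moreover $h\in\mathcal F^\Gamma$, $h\le v$ and $\Phi(h)=h$.

*Proof.* Closure under minima follows from the monotonicity of $\Phi$. The infimum of a directed set of summaries is a summary, and Dini's theorem gives uniform approximation.

Every family of piecewise linear summaries above $v$ is admissible. Given $X$ and $y$, take for $X$ the extension of the claim with value $v_X(y)$ at $y$, and take $\|\cdot\|$ for the other symbols. This shows $h\le v$.

If $g$ is admissible, so is $\min(g,\Phi(g))$. Hence $h\le\Phi(h)$ by uniform approximation. In the limit we also get $\min(\Phi(h),v)\le h$. Since $\Phi(h)\le\Phi(v)\le v$, this says $\Phi(h)\le h$. ∎

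Thus one admissible family can meet any finite list of upper bounds, provided each holds strictly for $h$ at a point or is met by some admissible family. The next two lemmas supply the non-strict bounds we need. They are proved in Appendix B.

**Lemma 3.5 (the identity is attained).** If $h_\xi(\tau)\le\tau<t\le1$, then $g_\xi(t)\le t$ for some admissible $g$.

Let $A=\{X\mid f_X(\mathbf 1)=1\}$. For $X\in A$ and $z\in\mathbb R^2$, put
$$\ell_X(z)=\lim_{t\to\infty}\big(f_X(z+t\mathbf 1)-t\big).$$

**Lemma 3.6 (the diagonal).** Let $X\in A$. On each side of the diagonal, $\ell_X$ is a fixed convex combination of the two coordinates. We have $\ell_X\le f_X\le v_X$ on the quadrant. Some admissible $g$ satisfies $g_X\le\ell_X$ in a neighbourhood of $\mathbf 1$.

### 3.3 The Comparison Principle

**Definition 3.7 (contact).** A *contact* is a pair $(X,y)$ with $y\ne0$ and $h_X(y)=v_X(y)$. Its *level* is $v_X(y)/\|y\|\in(0,1]$. It is *neutral* if $g_X\le\ell\le v_X$ in a neighbourhood of $y$, for some admissible $g$ and a function $\ell$ of one of two kinds:

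- $y_1\ne y_2$, and $\ell$ is one of the two coordinate functions; or
- $y_1=y_2$, $X\in A$, and $\ell=\ell_X$.

These notions are invariant under scaling $y$.

**Proposition 3.8 (comparison).** Every contact is neutral.

*Proof.* **Step 1: a highest counterexample.** Contacts of level 1 are neutral. Off the diagonal this follows from (F3), with $g_X=\|\cdot\|$. On the diagonal it follows from Lemmas 3.1(3) and 3.6.

A contact sufficiently close to a neutral one is neutral. This is clear off the diagonal. Near a neutral diagonal contact, an off-diagonal contact $(X,y)$ has
$$v_X(y)=\ell_X(y)=\theta y_1+(1-\theta)y_2$$
for some $\theta\in[0,1]$. But $f_X\ge\ell_X$ gives $v_X(y)\ge(\theta y_1^\kappa+(1-\theta)y_2^\kappa)^{1/\kappa}$. Hence $\theta\in\{0,1\}$, and the contact is neutral.

So the non-neutral contacts with $\|y\|=1$ form a compact set. Suppose it is nonempty, and let $c\in(0,1)$ be its highest level.

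**Step 2: the structure at level $c$.** Let $E$ be the set of sides $\xi$ with $h_\xi(\rho)=v_\xi(\rho)=c$ for some $\rho$. Let $\rho_\xi$ be the largest such $\rho$.

Fix $\xi=(X,j)\in E$, and let $y$ be the point corresponding to $\rho_\xi$. Call a symbol $W$ *tight* if $h_W(y)=v_W(y)=c$. In that case $(W,j)\in E$ and $\rho_{(W,j)}\ge\rho_\xi$. While $\xi$ is fixed, we abbreviate the side $(W,j)$ to $W$.

The rule of $X$ is not $\mathsf{dead}$, since $c>0$. From $h=\Phi(h)\le\Phi(v)\le v$ we obtain the following cases.

1. *Exit.* Then $X$ is the exit $e_{3-j}$, and $\rho_\xi=c$.
2. *Random.* All successors are tight, by Lemma 3.1(2).
3. *Max.* Some successor is tight, and the others have $h_W(y)<c$.
4. *Min.* Some successor is tight, and the others have $v_W(y)>c$.

For a call $Y;(Z_1,Z_2)$, put $m=(h_{Z_1}(y),h_{Z_2}(y))$ and $m'=(v_{Z_1}(y),v_{Z_2}(y))$. Since $h_Y(m)=c\ge v_Y(m')$, we have $h_Y=v_Y=c$ on the whole box $[m,m']$.

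Suppose first that $\|m\|<1$. If $m=m'$, put $m^\circ=m$. Otherwise $m$ and $m'$ are not both diagonal, by homogeneity, and we choose an off-diagonal $m^\circ$ in the open segment between them. In both cases $\|m^\circ\|<1$. So $(Y,m^\circ)$ is a contact of level above $c$, and it is neutral. This gives cases 5 and 6, and case 7 covers $\|m\|=1$.

5. *$m^\circ$ is off the diagonal.* Near $m^\circ$, the $i$-th coordinate function lies between $g_Y$ and $v_Y$, for some $i$ and some admissible $g$. This coordinate therefore equals $c$ along the segment, so $Z_i$ is tight.
6. *$m^\circ$ is diagonal.* Then $Y\in A$ and $m=m'=(c,c)$, so $Z_1$ and $Z_2$ are tight.
7. *$m_i=1$ for some $i$.* Put $\eta=(Y,i)$ and $Z=Z_{3-i}$. Then $\eta\in E$ and $m_{3-i}\le m'_{3-i}\le\rho_\eta$. If $m_{3-i}=\rho_\eta=c$, then $Z$ is tight.

Define *slopes* $p_\xi\in[0,1]$ for $\xi\in E$. If $\rho_\xi\ne c$, put $p_\xi=0$. The other slopes form the least solution of the following monotone continuous system.

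| case | $p_\xi$ |
|---|---|
| 1 | $1$ |
| 2 | the weighted average of $p_W$ over the successors |
| 3, 4 | the maximum, resp. minimum, of $p_W$ over the tight successors |
| 5 | $p_{Z_i}$ |
| 6 | $\ell_Y(p_{Z_1},p_{Z_2})$ |
| 7 | $p_\eta p_Z$ if $m_{3-i}=\rho_\eta=c$, and $0$ otherwise |

**Step 3: lowering.** Let $\sigma>0$ be small and put $c'=c-\sigma>0$. We require $c+\sigma<1$, and $\rho_\xi+\sigma\le c'$ whenever $\rho_\xi<c$. Finitely many further smallness conditions appear below. For $\xi\in E$ define
$$L_\xi(\rho)=c'+p_\xi(\rho-c')^+\quad\text{on }J_\xi=[0,\min(\rho_\xi+\sigma,1)].$$
The homogeneous extension of $L_\xi$ consists of at most two claims. Impose all these claims on an admissible $g$, obtaining $g'$.

We choose $g\le h+\sigma$ on $[0,1]^2$, satisfying the local bounds of cases 5 and 6. In case 7 we also require
$$g_Z\le\rho_\eta+\sigma\quad\text{on }J_\xi.\tag{1}$$
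To see that (1) can be met, let $\bar\rho=\max J_\xi$. Then $h_Z(\bar\rho)\le m_{3-i}+\sigma\le\rho_\eta+\sigma$. If $h_Z(\bar\rho)<\rho_\eta+\sigma$, we use approximation. Otherwise $\bar\rho=\rho_\xi+\sigma$, and $h_Z$ is the identity on $[\rho_\xi,\bar\rho]$ by (F2). Then Lemma 3.5 applies.

We now check $\Phi(g')_\xi(\rho)\le L_\xi(\rho)$ for $\rho\in J_\xi$. Put $\tau=(\rho-c')^+$. Two observations are used.

- (a) If $W$ is tight, then $J_\xi\subseteq J_W$, so $g'_W(\rho)\le c'+p_W\tau$. This bound lies in $[c',c+\sigma]$. If $\rho_\xi\ne c$, it equals $c'$: either $\rho_\xi>c$ and $p_W=0$, or $\rho_\xi<c$ and $\tau=0$.
- (b) Every $W$ satisfies $g'_W(\rho)\le h_W(y)+2\sigma$. For small $\sigma$, this is at most $c'$ whenever $h_W(y)<c$.

Case 1 holds because $\rho\le\max(c',\rho)$. Cases 2–4 follow from (a), (b) and the slope equations.

In case 5, the arguments of $g'_Y$ are bounded by the point with $i$-th coordinate $c'+p_{Z_i}\tau$ and other coordinate $m^\circ_{3-i}+2\sigma$. For small $\sigma$ this point is near $m^\circ$, so the result is at most $c'+p_{Z_i}\tau$. In case 6 we get in the same way
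$$\ell_Y(c'+p_{Z_1}\tau,\ c'+p_{Z_2}\tau)=c'+\tau\,\ell_Y(p_{Z_1},p_{Z_2}).$$
In both cases the bound equals $L_\xi(\rho)$.

In case 7 we have $g'_{Z_i}(\rho)\le1$. By (1), the claim for $\eta$ applies and gives
$$\Phi(g')_\xi(\rho)\le c'+p_\eta\big(g'_Z(\rho)-c'\big)^+ .$$
This equals $c'$ if $p_\eta=0$. By (b), it also equals $c'$ if $m_{3-i}<c$. Otherwise $m_{3-i}=\rho_\eta=c$ and $Z$ is tight, and (a) gives the bound $c'+p_\eta p_Z\tau=L_\xi(\rho)$.

By Lemma 3.3, $g'$ is admissible. Hence $c=h_\xi(\rho_\xi)\le L_\xi(\rho_\xi)$, which forces
$$\rho_\xi=c\quad\text{and}\quad p_\xi=1\qquad\text{for all }\xi\in E.$$
Consequently $g'_\xi(\rho)\le\max(c',\rho)$ on $[0,c+\sigma]$. In particular, the only contact of level $c$ on the side $\xi$ is at $\rho=c$, and $g'_\xi(\rho)\le\rho$ near it.

**Step 4: the matching lower bound.** Let $p^{(n)}$ be the iterates of the slope system from 0. They converge to $p=1$. Choose $t_0\in(0,1-c]$ so small that:

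- the non-tight successors in case 4 have $v_W(y)\ge c+t_0$; and
- in case 5, raising the $i$-th coordinate of $m^\circ$ by at most $t_0$ stays in the neighbourhood.

We show by induction on $n$ that
$$v_\xi(c+t)\ge c+p^{(n)}_\xi t\qquad(\xi\in E,\ 0\le t\le t_0).$$
For $n=0$ this is monotonicity. For the step we use $v\ge\Phi(v)$, and cases 1–4 are immediate.

- In case 5, the arguments of $v_Y$ are at least $c+p^{(n)}_{Z_i}t$ and $m^\circ_{3-i}$. At that point $v_Y$ dominates the $i$-th coordinate.
- In case 6, use $v_Y\ge\ell_Y$.
- In case 7, we have $v_{Z_i}(c+t)=1$, and $v_\eta(c+p_Z^{(n)}t)\ge c+p_\eta^{(n)}p_Z^{(n)}t$.

In the limit, $v_\xi(\rho)\ge\rho$ on $[c,c+t_0]$. The same inequality holds for $\rho\le c$, since $v_\xi(c)=c$ and $v_\xi$ is 1-Lipschitz. Thus every contact of level $c$ is neutral, contradicting the choice of $c$. ∎

**Theorem 3.9 (two exits).** For every 2-exit recursive game, $f$ is the pointwise infimum of the certificates. There is an algorithm that, given the game, a symbol and a rational $\varepsilon>0$, computes the termination value to within $\varepsilon$.

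*Proof.* Consider $(X,y)$ with $\|y\|=1$. Some admissible $g$ satisfies $g_X\le v_X$ near $y$. This follows from Lemma 3.4 if $h_X(y)<v_X(y)$, and from Prop. 3.8 otherwise. By compactness, a finite minimum of such families is an admissible $g\le v$.

Then $\Phi(g)\le\Phi(v)\le v$, so admissibility says $\Phi(g)\le g$. Thus $g$ is a certificate with $f\le g\le v$. Letting $\delta\to0$ proves the first assertion.

For fixed $n$ and rational $b$, consider the statement that some certificate with at most $n$ sectors per symbol has $g_X(0,1)<b$. It is a first-order sentence over the reals, hence decidable [15]. Enumerating $n$ and $b$ yields upper bounds that converge to $f_X(0,1)$. The rationals $\Phi^n(0)_X(0,1)$ are lower bounds with the same limit. Stop when the two are within $\varepsilon$. ∎

## 4 Arithmetic with Three Exits

Fix an integer $\lambda\ge3$ and put $\varepsilon=1/\lambda$.

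### 4.1 Signed Systems and Restarts

If a game may restart itself, payoffs matter only relative to the value of restarting. We therefore work with signed payoffs.

**Definition 4.1 (signed system).** A *signed system with $k$ registers* consists of a start symbol $X_0$ and rules as in Def. 2.1, with $\mathsf{dead}$ replaced by three constants $\mathsf{plus}$, $\mathsf{minus}$ and $\mathsf{zero}$.

A *solution* consists of:

- numbers $\alpha,\beta>0$ with $1/\lambda\le\alpha/\beta\le\lambda$;
- an interval $I\subseteq[-1,1]$ containing $\alpha$ and $-\beta$; and
- monotone functions $w_X:I^k\to I$ that satisfy the equations of $\Phi$, where the three constants have values $\alpha$, $-\beta$ and $0$.

The system is *positive* if $w_{X_0}>0$ everywhere in every solution. It is *nonpositive* if $w_{X_0}\le0$ everywhere in every solution.

**Lemma 4.2 (restart).** From a signed system with $k$ registers, one can construct in polynomial time a $(k+1)$-exit game and a symbol $S$. The termination value of $S$ is $1$ if the system is positive, and $\varepsilon$ if it is nonpositive. No min rules are added.

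*Proof.* Write $e=e_{k+1}$, and append $e$ to the tuple of every call. Put
$$\mathsf{plus}=e,\qquad\mathsf{zero}=S,\qquad\mathsf{minus}=S;(\mathsf{dead},\dots,\mathsf{dead},S),$$
$$S=\max\big(X_0;(\mathsf{dead},\dots,\mathsf{dead},e),\ \ \varepsilon e+(1-\varepsilon)\mathsf{dead}\big).$$
By homogeneity, $f_S(y)=cy_{k+1}$, where $c\ge\varepsilon$ is the termination value. Hence $f_{\mathsf{minus}}(y)=c^2y_{k+1}$.

Suppose the system is positive and $c<1$. Then $w_X(z)=f_X(c\mathbf 1+z,1)-c$ is a solution on $I=[-c,1-c]$, with $\alpha=1-c$ and $\beta=c(1-c)$. Positivity gives $f_{X_0}(0,\dots,0,1)>c$, which contradicts the equation for $S$. So $c=1$.

Suppose the system is nonpositive. Let $g$ be the value family of the game in which $\mathsf{zero}$ and $\mathsf{minus}$ instead take exit $e$ with probabilities $\varepsilon$ and $\varepsilon^2$, and otherwise move to $\mathsf{dead}$. Shifting by $\varepsilon$ as above gives a solution. Hence $g_{X_0}(0,\dots,0,1)\le\varepsilon$. Together with $g_S(y)=\varepsilon y_{k+1}$, the family $g$ therefore satisfies the equations of the original game. By Prop. 2.4, $c\le\varepsilon$. ∎

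### 4.2 Comparison, Multiplication and Rounding

Fix a solution, and identify each term with its function. For rational $t\in(0,1]$, the term $tU$ abbreviates $tU+(1-t)\mathsf{zero}$. Put
$$r=4\lambda,\qquad q=r^2,\qquad P(a)=\alpha q^{-a},\qquad N(a)=-\beta q^{-a}.$$
We store an integer $a\ge0$ as $P(a)$ or as $N(a)$. Define
$$\mathrm{cmp}(U,V)=\tfrac12U+\tfrac12(r^{-1}V),\qquad\mathrm{gate}(U,V)=\min\big(q^{-1}U,\ \mathrm{cmp}(U,V)\big).$$
If $b\ge a$, then $|N(b)|/r\le P(a)/4$. If $b<a$, then $|N(b)|/r\ge4P(a)$. So for $U=P(a)$ and $V=N(b)$,
$$b\ge a\ \Longrightarrow\ \mathrm{cmp}>0\text{ and }\mathrm{gate}=P(a+1),\qquad b<a\ \Longrightarrow\ \mathrm{cmp},\mathrm{gate}<0.\tag{2}$$

**Lemma 4.3 (loops).** Take a finite automaton and a term $F$. For each letter $\sigma$, take a $k$-tuple $B_\sigma$ of terms, and a term $A_\sigma$ that depends only on the first register and satisfies $|A_\sigma(x)|\le|x|/2$. For each state $s$, let $L_s$ be the max of:

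- $\mathsf{zero}$;
- $F$, if $s$ is accepting; and
- $A_\sigma;(L_{s'};B_\sigma,\ \mathsf{zero},\dots,\mathsf{zero})$, for each transition $s\xrightarrow{\sigma}s'$.

Then
$$L_s(z)=\max\Big(0,\ \sup_{\sigma_1\cdots\sigma_n}A_{\sigma_1}\circ\cdots\circ A_{\sigma_n}\circ F\circ B_{\sigma_n}\circ\cdots\circ B_{\sigma_1}(z)\Big),$$
where the supremum ranges over the words accepted from $s$.

*Proof.* Each $A_\sigma$ is monotone and fixes 0, so it commutes with finite maxima. After unrolling the equations $n$ times, the terms that still contain some $L_{s'}$ have absolute value at most $2^{-n}$. ∎

Now let $k=2$. Write $U[2]$ for $U;(e_2,e_2)$, which applies $U$ to the second register.

The *dual* $U^*$ of a term is obtained by exchanging $\mathsf{plus}$ with $\mathsf{minus}$, and max with min, in a fresh copy of its rules. The functions $z\mapsto-U^*(-z)$ solve the original rules with $\alpha$ and $\beta$ exchanged. So each statement about $U$ has a dual, with $P$ and $N$ exchanged.

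**Lemma 4.4 (multiplication).** For each integer $K\ge2$ there is a term $M_K$, depending only on the first register, such that $0\le M_K(x)\le x^+/q$. For all integers $a\ge1$,
$$M_K(P(a))=P(Ka),\qquad M_K^*(N(a))=N(Ka).$$

*Proof.* Apply Lemma 4.3 to one accepting state with one loop, taking
$$A=q^{1-K}e_1,\qquad B=(e_1,q^{-1}e_2),\qquad F=q^{2-K}\mathrm{gate}(e_1,e_2).$$
Put $M_K=L;(e_1,q^{-1}\mathsf{minus})$. The bounds follow from $\mathrm{gate}(x,\cdot)\le x/q$.

On input $P(a)$, the word of length $n$ produces the registers $(P(a),N(n+1))$. By (2), its contribution is negative if $n<a-1$. Otherwise it is $P\big((K-1)n+K-2+a+1\big)$. The best choice is $n=a-1$, which gives $P(Ka)$. ∎

Let $\Sigma=\{2,3,5,7\}$. For $\mathcal L\subseteq\Sigma^*$, let $\Pi(\mathcal L)$ be the set of products of the letters of words in $\mathcal L$.

**Lemma 4.5 (membership test).** Let $\mathcal L$ be regular and infinite. There is a term $T_{\mathcal L}$ such that, for every $m\in\Pi(\Sigma^*)$, the value $T_{\mathcal L}(P(m),N(m))$ is positive if $m\in\Pi(\mathcal L)$ and negative otherwise.

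*Proof.* Apply Lemma 4.3 to an automaton for $\mathcal L$ with initial state $s_0$, taking
$$A_K=M_K,\qquad B_K=(e_1,M_K^*[2]),\qquad F=\mathrm{gate}(e_1,e_2).$$
Put $R_{\mathcal L}=L_{s_0};(e_1,q^{-1}\mathsf{minus})$.

On input $P(m)$, a word with product $n$ produces the registers $(P(m),N(n))$. Its contribution is $P((m+1)n)$ if $n\ge m$, and at most 0 otherwise. Hence
$$R_{\mathcal L}(P(m))=P\big((m+1)\bar m\big),\qquad\text{where }\bar m=\min\{n\in\Pi(\mathcal L)\mid n\ge m\}.$$
Dually, $R^*_{\Sigma^*}(N(m))=N((m+1)m)$. Put $T_{\mathcal L}=\mathrm{cmp}(R_{\mathcal L},R^*_{\Sigma^*}[2])$. By (2), its value is positive if $\bar m=m$ and negative otherwise. ∎

### 4.3 Simulation of Counter Machines

**Theorem 4.6 (three exits).** Given a 3-exit recursive game whose termination value is either $1$ or $\varepsilon$, it is undecidable which holds.

*Proof.* We reduce from the halting problem for deterministic two-counter machines started with zero counters [14].

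Put $(u_1,d_1,u_2,d_2)=(2,3,5,7)$. We encode the history of a run by an integer $m$, initially 1. An increment of counter $i$ multiplies $m$ by $u_i$, and a decrement multiplies it by $d_i$. Counter $i$ is zero, respectively positive, exactly when $m$ lies in $\Pi$ of the language
$$\mathcal Z_i=(u_id_i)^*\{u_{3-i},d_{3-i}\}^*,\qquad\text{respectively}\qquad\mathcal P_i=u_iu_i^*\mathcal Z_i.$$
The pair $D_K=(M_K,M_K^*[2])$ maps $(P(m),N(m))$ to $(P(Km),N(Km))$. For each instruction $l$ we introduce a symbol $Q_l$.

- For "halt", put $Q_l=\mathsf{plus}$.
- For "increment $i$ and go to $l'$", put $Q_l=\frac12(Q_{l'};D_{u_i})$.
- For "if counter $i$ is zero go to $l'$, else decrement it and go to $l''$", put
$$Q_l=\tfrac12\max\big(\min(T_{\mathcal Z_i},Q_{l'}),\ \min(T_{\mathcal P_i},\,Q_{l''};D_{d_i})\big).$$

Let $X_0=Q_{l_0};(q^{-1}\mathsf{plus},q^{-1}\mathsf{minus})$, where $l_0$ is the first instruction.

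Let $(l_t,m_t)$ describe step $t$ of the run, and put $x_t=Q_{l_t}(P(m_t),N(m_t))$. Then $X_0$ has the constant value $x_0$. At a conditional instruction, Lemma 4.5 makes the wrong branch negative. The right branch is the minimum of a positive number and $x_{t+1}$. So at every non-halting step,
$$x_{t+1}>0\ \Longrightarrow\ x_t>0,\qquad\text{and}\qquad x_t\le\tfrac12x_{t+1}^+ .$$
If the machine halts, then $x_0>0$. Otherwise $x_0\le2^{-t}$ for all $t$, so $x_0\le0$. This holds in every solution. The system has two registers, so Lemma 4.2 finishes the proof. ∎

Combining Theorems 3.9 and 4.6 gives the main result.

**Theorem 4.7 (the threshold).** The termination values of $k$-exit recursive simple stochastic games can be approximated to arbitrary precision if and only if $k\le2$. For $k\ge3$, they cannot be approximated within any fixed additive error below $1/2$, and it is undecidable whether the value is 1. ∎

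**Remark 4.8 (reachability).** Reaching a target symbol with $k$ exits is a termination problem with $k+1$ exits: the new exit stands for the target, and every call passes it on.

Conversely, Lemma 4.2 has a version with $k$ exits and a target. Let $\mathsf{plus}$ be the target, $\mathsf{minus}=\mathsf{dead}$ and $\mathsf{zero}=S$. Let $S$ be the max of $X_0;(\mathsf{dead},\dots,\mathsf{dead})$ and $\varepsilon\,\mathsf{plus}+(1-\varepsilon)\mathsf{dead}$. The same proof, with $(\alpha,\beta)=(1-c,c)$, gives a value above $1-\varepsilon$ or equal to $\varepsilon$. So for reachability the threshold is lower by one: two exits already make approximation impossible.

## 5 Complexity and the One-Player Case

The same constructions answer two further questions: whether the algorithm of Theorem 3.9 can be efficient, and how many exits suffice for undecidability without Min. The proofs are in Appendix C.

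**Proposition 5.1 (two exits are intractable).** Distinguishing termination value $1$ from $\varepsilon$ in 2-exit recursive games is EXPTIME-hard.

**Proposition 5.2 (five exits for MDPs).** Distinguishing termination value $1$ from $\varepsilon$ in 5-exit recursive MDPs is undecidable.

Some questions are not settled here. Theorem 3.9 relies on compactness, so it gives no bound on the running time, and it does not decide whether a value is exactly 1. For MDPs, the cases of three and four exits remain. Theorem 4.6 does not transfer directly, because the summaries of an MDP are convex and $M_K^*$ is not.

## A Proof of Proposition 2.4

Nonnegative linear combinations distribute over max and min, and substituting behaviours into a behaviour gives a behaviour. This proves the assertion on the iterates. They increase and are 1-Lipschitz, so their limit $\bar f$ lies in $\mathcal F^\Gamma$ and satisfies $\bar f=\Phi(\bar f)$. If $\Phi(g)\le g$, induction gives $\Phi^n(0)\le g$. It remains to show $\bar f=f$.

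By scaling, assume $y\in[0,1]^k$. A payoff $y_i$ can then be realized as a random move to a target. In a countable stochastic reachability game, values exist and form the least solution of the Bellman equations [3, §3]. Write $\mathrm{val}(X,\gamma)$ for the value with stack $\gamma$.

Put $y^\gamma=y$ for the empty stack, and $y^{Z\gamma}=(\bar f_{Z_i}(y^\gamma))_{i\in[k]}$ for a tuple $Z$ on top of $\gamma$. The map $(X,\gamma)\mapsto\bar f_X(y^\gamma)$ solves the Bellman equations. Hence $f\le\bar f$.

Conversely, put $u^\gamma=y$ for the empty stack, and $u^{Z\gamma}=(\mathrm{val}(Z_i,\gamma))_{i\in[k]}$. Induction on $n$ with the Bellman equations gives $\Phi^n(0)_X(u^\gamma)\le\mathrm{val}(X,\gamma)$. At a call, apply the hypothesis first to each $(Z_i,\gamma)$ and then to $(Y,Z\gamma)$. Hence $\bar f\le f$. ∎

## B Proofs for §3

### B.1 Proof of Lemma 3.5

For each side $\xi$, let $\tau_\xi$ be the least $\tau$ with $h_\xi(\tau)\le\tau$. Fix $\sigma\in(0,1)$ and put $t_\xi=(1-\sigma)\tau_\xi+\sigma$. Take an admissible $g$ close to $h$. Impose, for every side $\xi$, the claim with value $t_\xi$ at $\rho=t_\xi$, and call the result $g'$.

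Then $g'_\xi(t)\le t$ for all $t\ge t_\xi$. Since $\sigma$ is arbitrary, it suffices to show that $g'$ is admissible.

Fix $\xi=(X,j)$, and write $\tau=\tau_\xi$ and $t=t_\xi$. Abbreviate $(W,j)$ to $W$. By construction,
$$h_W(\tau)\le\tau\ \Longrightarrow\ g'_W(t)\le t.\tag{3}$$
We must check $\Phi(g')_\xi(t)\le t$. This is trivial if $\tau=1$. If $h_\xi(t)<t$, it holds for $g$ close enough to $h$, because $\Phi(h)=h$. Otherwise $h_\xi$ is the identity on $[\tau,t]$, and we distinguish the rules.

An exit is immediate, and $\mathsf{dead}$ is impossible. At a max rule, (3) applies to all successors. At a min rule, it applies to some successor. At a random rule, all successors have slope 1 on $[\tau,t]$, so (F2) and (3) apply to them.

Consider a call $Y;(Z_1,Z_2)$. Since $h_Y$ is 1-Lipschitz, one of the $h_{Z_i}$ has slope 1 on $[\tau,t]$, say $h_{Z_2}$. By (F2) and (3), $h_{Z_2}(\tau)=\tau$ and $g'_{Z_2}(t)\le t$. Put $\mu=h_{Z_1}(\tau)$. If $\mu\le\tau$, then (3) bounds both arguments of $g'_Y$ by $t$, and we are done.

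Suppose $\mu>\tau$. From $h_Y(\mu,\tau)=\tau$ we get $\tau_{(Y,1)}\le\tau/\mu$. Put
$$\mu'=\frac{t}{(1-\sigma)\tau/\mu+\sigma}.$$
Then $t_{(Y,1)}\le t/\mu'\le1$, so $g'_Y(\mu',t)\le t$. It remains to ensure $g_{Z_1}(t)\le\mu'$.

If $\mu=1$, then $\mu'=1$ and this is automatic. If $\mu<1$, we use the identity
$$\mu t-\big((1-\sigma)\mu+\sigma\big)\big((1-\sigma)\tau+\sigma\mu\big)=\sigma(1-\sigma)(\mu-\tau)(1-\mu)>0.$$
Together with (F1), it gives $\mu'>(1-\sigma)\mu+\sigma\ge h_{Z_1}(t)$. So the bound holds for $g$ close enough to $h$. Lemma 3.3 completes the proof. ∎

### B.2 Proof of Lemma 3.6

For $X\in A$, the expression $f_X(z+t\mathbf 1)-t$ is nonincreasing in $t$ and at least $\min(z_1,z_2)$. So $\ell_X$ exists, and $\ell_X\le f_X$ on the quadrant. It is monotone and positively homogeneous, and $\ell_X(z+t\mathbf 1)=\ell_X(z)+t$. Hence it is a convex combination of the coordinates on each side of the diagonal.

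For $X\notin A$, the same expression tends to $-\infty$. Passing to the limit in $f=\Phi(f)$ gives the following for $X\in A$.

- At a max rule, $\ell_X$ is the maximum of $\ell_W$ over the successors $W\in A$.
- At a min or random rule, all successors are in $A$, and the functions $\ell$ satisfy the same equation.
- At a call, at least one $Z_i$ is in $A$. If both are, then $Y\in A$ and $\ell_X=\ell_Y(\ell_{Z_1},\ell_{Z_2})$.
- If only $Z_i$ is in $A$, then $f_{(Y,i)}\equiv1$ by (F3), so $\ell_X=\ell_{Z_i}$.

For $W\notin A$ we have $h_W(\mathbf 1)\le v_W(\mathbf 1)<1$. Choose $\sigma\in(0,1)$ and an admissible $g$ with $g_W(\mathbf 1)\le1-\sigma$ for all $W\notin A$. Put
$$C=\{y\mid\min(y_1,y_2)\ge(1-\sigma)\|y\|\}.$$
On $C$ we have $g_W(y)\le\min(y_1,y_2)$ for $W\notin A$. For each $X\in A$, impose the claims $\ell_X$ on the two halves of $C$, obtaining $g'$.

We check $\Phi(g')_X\le\ell_X$ on $C$. For exits and for max, min and random rules, this follows from the list above. At a call with $Z_1,Z_2\in A$, the point $(\ell_{Z_1}(y),\ell_{Z_2}(y))$ lies in $C$, so the claims on $Y$ apply. If only $Z_i$ is in $A$, both arguments of $g'_Y$ are at most $\ell_{Z_i}(y)$, and hence so is its value. Lemma 3.3 shows that $g'$ is admissible. ∎

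## C Proofs for §5

### C.1 Proof of Proposition 5.1

A *countdown game* has finitely many transitions $(s,d,s')$, with $d\ge1$ in binary, and an initial position $(s_0,M)$. At $(s,n)$, the first player picks some $d\le n$ labelling a transition from $s$. The second player picks such a transition, and play moves to $(s',n-d)$. The first player wins on reaching $n=0$ and loses when stuck. Deciding the winner is EXPTIME-complete [12].

We use one register. The terms $H_0=q^{-1}e_1$ and $H_{i+1}=H_i;(H_i)$ satisfy $H_i(x)=q^{-2^i}x$. So $q^{-d}U$ can be expressed with $O(\log d)$ additional rules.

For each state $s$, let $Q_s$ be the max of $\mathsf{zero}$, of $\mathrm{gate}(q^{-M}\mathsf{plus},e_1)$, and of the terms
$$\min_{(s,d,s')}\ q^{-d}\big(Q_{s'};(q^{-d}e_1)\big),$$
one for each $d$ available at $s$. The supremum $W\ge0$ of all values of all $Q_s$ satisfies $W\le\max(P(M+1),W/q)$. Hence $W\le P(M+1)$.

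Put $x(s,u)=q^{-u}Q_s(N(u))$. By (2) and the bound on $W$, we have $x(s,M)=P(2M+1)$, and $x(s,u)\le P(2M+2)$ for $u>M$. For $u<M$ the gate is negative, so
$$x(s,u)=\max\Big(0,\ \max_d\min_{(s,d,s')}x(s',u+d)\Big).$$
By downward induction on $u$, we get $x(s,u)=P(2M+1)$ if the first player wins from $(s,M-u)$. Otherwise $x(s,u)\le P(2M+2)$.

Take $X_0=\mathrm{cmp}\big(Q_{s_0};(\mathsf{minus}),\ q^{-(2M+1)}\mathsf{minus}\big)$. By (2), the system is positive if the first player wins, and nonpositive otherwise. Apply Lemma 4.2. ∎

### C.2 Proof of Proposition 5.2

Consider finite automata over the letters $\mathrm{inc}_i$, $\mathrm{dec}_i$ and $\mathrm{zero}_i$ for $i\in[2]$, acting on two integer counters that start at zero. Assume that every accepted word ends with $\mathrm{zero}_1\mathrm{zero}_2$. It is undecidable whether some accepted word has only correct zero tests.

Indeed, Minsky's simulation [14] stores two counters as $2^a3^b$ in one counter and uses the other for transfers. It needs only multiplication and division with remainder by constants. Each of these is a sequence of transfer loops whose lengths, and whose guessed remainder, are forced by zero tests.

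We use four registers $(x,n_0,n_1,n_2)$, initialized to $(\mathsf{plus},\mathsf{minus},\mathsf{minus},\mathsf{minus})$. Apply Lemma 4.3 with $A_\sigma=\frac12e_1$ and $F=\mathrm{cmp}\big(e_1,\frac13e_2+\frac13e_3+\frac13e_4\big)$. The tuples $B_\sigma$ act as follows.

- $\mathrm{inc}_i$ multiplies $n_i$ by $q^{-3}$, and $x$ by $q^{-1}$.
- $\mathrm{dec}_i$ multiplies $n_0$ and $n_{3-i}$ by $q^{-3}$, and $x$ by $q^{-2}$.
- $\mathrm{zero}_i$ replaces both $n_0$ and $n_i$ by their average.

While all tests are correct, $n_i/n_0=q^{-3c_i}$, where $c_i$ is the value of counter $i$. Consider
$$G=\frac{|n_0n_1n_2|^{1/3}/\beta}{x/\alpha}.$$
It starts at 1 and is unchanged by increments, decrements and correct tests. By the AM–GM inequality, no test decreases it. The first incorrect test averages two numbers whose ratio is at least $q^3$. It multiplies their product by at least $q^3/4$, so $G\ge q/2$ from then on.

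After an accepted word with correct tests, all $n_i$ equal $-\beta x/\alpha$, so $F>0$. After any other accepted word, the average of the $|n_i|$ is at least $(q/2)\beta x/\alpha\ge2rx$, so $F<0$.

The system is therefore positive if some accepted word has only correct tests, and nonpositive otherwise. It has no min rules, so Lemma 4.2 yields a 5-exit MDP. ∎
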